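\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cP{\mathcal P}
\newcommand\hP{\widehat{\mathcal P}}
\newcommand\cR{\mathcal R}
\newcommand\cY{\mathcal Y}
\newcommand\oS{\overline S}
\newcommand\bbP{\mathbb P}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\Ent{Ent}
\DeclareMathOperator\Bin{Bin}
\DeclareMathOperator\cost{cost}

\title{Hereditary graph properties at fixed edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the typical structure of graphs of given constant edge density in an arbitrary hereditary property. Every entropy-maximizing graphon of positive entropy takes its values in a set $\{0,p,1\}$. We prove that if $p\neq1/2$ then it has at most countably many blocks, arranged as a bounded-degree perturbation of a finite pattern, and that if $p=1/2$ then its random part has finitely many blocks. We also describe all optimizers for the conditioned Erd\H{o}s--R\'enyi random graph at $p\neq1/2$.

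Countability cannot be improved to finiteness. We construct a critical graph $H$ and an interval of densities on which the typical induced-$H$-free graph converges to a graphon with infinitely many blocks. Thus a conjecture of van der Poel fails, and no choice of finite patterns repairs it. When the optimizer is unique and finite, we give a criterion, sharp apart from ties, for almost all graphs to have exactly the optimal structure. It implies that the conjecture does hold on an interval of densities for each witnessing pair of each critical graph.
\end{abstract}

\maketitle

\section{Introduction}

The study of typical members of graph classes began with the theorem of Erd\H{o}s, Kleitman and Rothschild \cite{EKR} that a uniformly random triangle-free graph is bipartite with high probability. For \emph{hereditary} properties, those closed under taking induced subgraphs, there is now a general theory. Pr\"omel and Steger \cite{PS3}, Alekseev \cite{Al}, and Bollob\'as and Thomason \cite{BT97} showed that the exponential growth rate is determined by partitions into finitely many cliques and independent sets. Alon, Balogh, Bollob\'as and Morris \cite{ABBM} found the approximate structure of almost all members. Balogh and Butterfield \cite{BB} characterized the graphs $H$ for which almost all induced-$H$-free graphs have such a partition exactly.

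These theorems see only the most popular edge densities. When the density is prescribed, the problem has been solved one property at a time. B\"ottcher, Taraz and W\"urfl \cite{BTW} found the growth rate for perfect graphs and induced-$C_5$-free graphs. Perkins and van der Poel \cite{PvdP} treated claw-free graphs, and van der Poel \cite{vdP} treated all stars and $C_4$. Phase transitions and infinite families of optimizers appear in these examples, but in each of them some optimizer has finitely many blocks. It was conjectured in \cite{vdP} that for critical $H$ a specific finite list of patterns suffices at every density. In the conditioned random graph $G(n,p)$, a finite pattern is always optimal, by a theorem of Marchant and Thomason \cite{MT10,MT11}. That model, however, determines only the concave envelope of the growth rate as a function of the density.

In this paper we prove a structure theorem for the fixed-density optimizers of every hereditary property. We show that infinitely many blocks can be forced by a single critical graph. For finite optimizers, we determine, apart from ties, when the approximate structure is exact.

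\subsection{Main results}
Throughout, $\cP$ is a hereditary property that contains arbitrarily large graphs but not all graphs, and $\cP_{n,m}$ is the set of its members with vertex set $[n]$ and $m$ edges. Let $\hP$ be the set of graphons in which every graph outside $\cP$ has induced density zero. With $h$ the binary entropy, put $\Ent(W):=\iint h(W)$ and
\[
\sigma(\gamma):=\max\Big\{\Ent(W):W\in\hP,\ \iint W=\gamma\Big\}.
\]
A graphon attaining the maximum is an \emph{optimizer at density $\gamma$}. If $\sigma(\gamma)>0$ and $m\sim\gamma\binom n2$, then $|\cP_{n,m}|=2^{(\sigma(\gamma)+o(1))\binom n2}$ and almost every graph in $\cP_{n,m}$ is close in cut metric to an optimizer (Lemma~\ref{lem:count}).

A \emph{template} is a finite or countable set $V(K)$ with a symmetric function $K:V(K)^2\to\{0,1,*\}$ such that $K(v,v)\neq*$ for all $v$. We call $v$ a \emph{clique} if $K(v,v)=1$ and \emph{independent} otherwise. Pairs of value $*$ are \emph{free}. A graph $G$ is a \emph{$K$-graph} if there is a map $\phi:V(G)\to V(K)$ such that distinct vertices $u,v$ are adjacent when $K(\phi(u),\phi(v))=1$ and nonadjacent when $K(\phi(u),\phi(v))=0$. The template is \emph{admissible} if every $K$-graph lies in $\cP$.

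For a probability vector $x$ on $V(K)$ and $p\in(0,1)$, the \emph{block graphon} $W(K,x,p)$ has a part of measure $x_v$ for each $v$ and takes the values prescribed by $K$, with $p$ in place of $*$. Its \emph{blocks} are the parts that remain after discarding null parts and merging parts with equal rows.

\begin{theorem}\label{thm:main}
Suppose $\sigma(\gamma)>0$, and let $W$ be any optimizer at density $\gamma$. Then $W$ takes values in $\{0,p,1\}$ almost everywhere for some $p\in(0,1)$, and the following hold.
\begin{enumerate}[(i)]
\item If $p<1/2$, then $W$ is a block graphon. Its blocks can be grouped into finitely many classes, each consisting of one block or of infinitely many cliques, so that the following holds for some integer $\Delta$. For every class $C'$ and every infinite class $C$ there is a value $w(C',C)$, with $w(C,C)=0$, such that each block of $C'$ has density $w(C',C)$ to all but at most $\Delta$ blocks of $C$.
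\item If $p>1/2$, then the same holds for $1-W$.
\item If $p=1/2$, then the set $\{W=1/2\}$ is a finite union of product sets, up to a null set.
\end{enumerate}
\end{theorem}

In case (iii), $W$ need not be a block graphon. For example, the graphs that can be partitioned into an independent set and a threshold graph have optimizers containing an arbitrary threshold graphon.

The next theorem shows that the infinite classes do occur. A graph is \emph{$(s,t)$-colorable} if its vertices can be partitioned into $s$ cliques and $t$ independent sets, some possibly empty. The \emph{coloring number} $\tau(H)$ is the least $k$ such that $H$ is $(s,t)$-colorable whenever $s+t=k$. A \emph{witnessing pair} is a pair with $s+t=\tau(H)-1$ for which $H$ is not $(s,t)$-colorable. Let $\cR(s,t)$ be the class of graphs $G$ such that $H$ cannot be partitioned into $s$ cliques, $t$ independent sets, and an induced subgraph of $G$. Following \cite{BB}, $H$ is \emph{critical} if, whenever $s+t=\tau(H)-2$, all sufficiently large graphs in $\cR(s,t)$ are complete or edgeless.

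\begin{theorem}\label{thm:infinite}
There are a critical graph $H$ with no isolated vertices and a nonempty open interval of densities on which the optimizer for induced-$H$-free graphs is unique up to equivalence and has infinitely many blocks.
\end{theorem}

The optimizer is explicit. It consists of finitely many independent sets and infinitely many cliques. The free pairs among the cliques form a triangle with an infinite path attached, and the clique sizes decrease along the path by the golden ratio.

The conjecture in \cite[Section~1.4]{vdP} concerns critical graphs $H$ with $\tau(H)\geq3$ and no isolated vertices. It asserts that $\sigma(\gamma)$ is always attained by $(s,t)$-colorable graphs, for a witnessing pair $(s,t)$, together with isolated vertices. As stated, it already fails for the critical graph $C_7$, whose witnessing pairs are $(3,0)$ and $(2,1)$. For these pairs the free area is $O(\sqrt\gamma)$, so the entropy is at most $(\frac12+o(1))\gamma\log(1/\gamma)$ as $\gamma\to0$, whereas bipartite graphs achieve $(1+o(1))\gamma\log(1/\gamma)$. Theorem~\ref{thm:infinite} shows that enlarging the list of patterns cannot help. On its interval, the $K$-graphs for any finite admissible template $K$ form a $2^{-\Omega(n^2)}$ fraction of $\cP_{n,m}$.

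We turn to $G(n,p)$ conditioned to lie in $\cP$. This model is governed by the minimizers over $\hP$ of $I_p(W):=\iint I_p(W(x,y))\,dx\,dy$, where
\[
I_p(q):=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.
\]
By complementation we may take $p\leq1/2$. Define $\lambda=\lambda(p)\geq0$ by $p=(1-p)^{1+\lambda}$.

\begin{theorem}\label{thm:gnp}
Let $p<1/2$ and let $W$ minimize $I_p$ over $\hP$. Then $W=W(K,x,p)$ for an admissible template $K$ in which every clique has positive mass. Moreover, $V(K)$ is partitioned into a finite, possibly empty, set of cliques (the \emph{core}) and finitely many \emph{clouds}, so that the following hold.
\begin{enumerate}[(i)]
\item All pairs between different parts are free, and $K(u,v)\neq1$ for $u\neq v$.
\item Each cloud has mass $I_p(W)/I_p(0)$. It contains exactly one independent vertex, possibly of mass zero, and this vertex lies in no free pair within the cloud.
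\item Every clique $v$ in a cloud $C$ satisfies $\sum_{w\in C:\,K(v,w)=*}x_w=\lambda x_v$.
\end{enumerate}
If some cloud contains a clique, then the rate function $p\mapsto\min_{\hP}I_p$ is not differentiable at $p$. For all but countably many $p\in(0,1)$, every minimizer has finitely many blocks.
\end{theorem}

Thus the clique sizes in a cloud form an eigenvector of a graph, with eigenvalue $\lambda$. The phase transition for $K_{1,k}$ found in \cite{vdP} is the case $\lambda=k-2$.

Our last theorem concerns exact structure. Let $W=W(K,x,p)$, where $K$ is a template on $[k]$ with distinct rows and all $x_i>0$. We call $K$ \emph{edge-critical} if, for all $i,j$ with $K(i,j)\neq*$, some graph outside $\cP$ arises from a $K$-graph by switching one pair with ends in parts $i$ and $j$. A \emph{profile} is a vector $\pi\in\{0,1,*\}^k$. It is \emph{allowed} if $\cP$ contains every graph obtained from a $K$-graph by adding a vertex that is joined to all of part $j$ when $\pi_j=1$ and to none of part $j$ when $\pi_j=0$. Define
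\[
\cost(\pi):=\sum_{j:\,\pi_j=1}x_j\log\frac1p+\sum_{j:\,\pi_j=0}x_j\log\frac1{1-p}.
\]
When $W$ is an optimizer, every row of $K$ has cost $I_p(W)$ (Lemma~\ref{lem:variation}).

\begin{theorem}\label{thm:exact}
Suppose $\sigma(\gamma)>0$ and that $W$, as above, is the unique optimizer at density $\gamma$ up to equivalence.
\begin{enumerate}[(i)]
\item Suppose $K$ is edge-critical and every allowed profile that is not a row of $K$ has cost greater than $I_p(W)$. Then for all $\gamma'$ in a neighborhood of $\gamma$ and $m\sim\gamma'\binom n2$, all but a $2^{-\Omega(n)}$ fraction of the graphs in $\cP_{n,m}$ are $K$-graphs.
\item Suppose $K$ is not edge-critical, or some allowed profile has cost less than $I_p(W)$. Then for $m\sim\gamma\binom n2$, only an $O(n^{-2})$ fraction of the graphs in $\cP_{n,m}$ are $K$-graphs.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:critical}
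Let $H$ be critical with $\tau(H)=r+1\geq3$, and let $(s,t)$ be a witnessing pair. For all $\gamma$ in a neighborhood of $\gamma_{s,t}:=\frac{r-1}{2r}+\frac{s}{r^2}$ and $m\sim\gamma\binom n2$, almost all induced-$H$-free graphs with $n$ vertices and $m$ edges are $(s,t)$-colorable.
\end{corollary}

So the conjecture of \cite{vdP} is true near each density $\gamma_{s,t}$, and there it holds at the level of exact structure.

\subsection{Overview of proofs}
A hereditary constraint is unaffected by reweighting the vertices of a graphon. Varying the weights of an optimizer shows that the kernel $M=I_p\circ W$ has at most one negative eigenvalue, the exception coming from the density constraint. We use this to represent the points of $[0,1]$ by bounded vectors in a Hilbert space, with $M$ given by a bilinear form. Since $M$ takes only three values, distinct vectors are uniformly separated, and so there are only countably many. The infinite classes in Theorem~\ref{thm:main} and the clouds containing infinitely many cliques in Theorem~\ref{thm:gnp} correspond to weak limit points of these vectors.

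For Theorem~\ref{thm:infinite}, consider graphs of maximum degree at most three with at most one vertex of degree three. The supremum of their spectral radii is $\sqrt5$, and no finite graph attains it. We design $H$ so that the free pairs among the cliques of any minimizer must form such a graph, and then apply Theorem~\ref{thm:gnp} with $\lambda=\sqrt5$.

For Theorem~\ref{thm:exact}, we show that a vertex of atypical profile, or the two ends of a wrongly switched pair, must have exponentially unlikely neighborhoods. A single comparison in $G(n,p)$ then accounts for all of them.

\subsection{Related work}
\subsubsection{Types and edit distance}
Templates are the types of Bollob\'as and Thomason \cite{BT00}, also called colored regularity graphs. Marchant and Thomason \cite{MT10} determined the possible colorings of minimal optimal types, and Martin \cite{Mar} developed the weighted degree identities they satisfy. Our proof of Theorem~\ref{thm:gnp} extends that analysis from minimal finite types to all minimizers. Cox, Martin and McGinnis \cite{CMM} used arbitrarily long paths of cliques to produce an accumulation point of an edit distance function. Their example is the closest precedent for the spectral mechanism behind Theorem~\ref{thm:infinite}. The idea of designing one graph $H$ with prescribed classes $\cR(s,t)$ appears in work of Norin and Yuditsky \cite{NY}.

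\subsubsection{Exact structure}
Theorem~\ref{thm:exact} is a fixed-density counterpart of the theorems of Pr\"omel and Steger \cite{PSc} and Balogh and Butterfield \cite{BB}. Charging for a matching of defects is an established technique; see \cite{BMSW,PvdP,vdP}. Given the optimizers computed in \cite{vdP}, Theorem~\ref{thm:exact} recovers the supercritical structure theorem for stars (Example~\ref{ex:stars}).

\subsubsection{Entropy-maximizing graphons}
Hatami, Janson and Szegedy \cite{HJS} described the graphons of maximum entropy in a hereditary property when the density is unconstrained. Kenyon, Radin, Ren and Sadun \cite{KRRS} proved that optimizers have finitely many blocks under edge and star density constraints, and gave a finitely forced model in which they do not. In Theorem~\ref{thm:infinite} the only constraints are the edge density and one forbidden induced subgraph.

\subsection{Future directions}
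Theorem~\ref{thm:main} does not identify the optimal template for a given property. Theorem~\ref{thm:exact} leaves open ties in cost and the choice among several optimizers; for stars these cases are studied in \cite{vdP}. It would also be interesting to know the smallest graph $H$ that has a phase with infinitely many blocks. Ours is very large.

\subsection{Organization}
Section~\ref{sec:prelim} collects facts about graphons. Theorems~\ref{thm:main}, \ref{thm:gnp} and~\ref{thm:infinite} are proved in Sections~\ref{sec:var}, \ref{sec:gnp} and~\ref{sec:inf}, respectively. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact} and Corollary~\ref{cor:critical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms have base $2$. A kernel is identified with its integral operator on $L^2[0,1]$. For a vector $x$ and a set $C$, we write $x(C):=\sum_{v\in C}x_v$. The adjacency operator of a graph $R$ is $A_R$. The \emph{join} of graphs is their disjoint union with all edges added between different factors.

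\subsection{Graphons and entropy}
We refer to \cite{Lov} for graphons, equivalence and the cut metric $\delta_\square$. The set $\hP$ is compact and consists of the limits of graphs in $\cP$. The functional $\Ent$ is upper semicontinuous and $I_p$ is lower semicontinuous \cite{CV,HJS}. Since
\begin{equation}\label{eq:legendre}
I_p(W)=-\Ent(W)-\gamma\log p-(1-\gamma)\log(1-p)\qquad\text{when }\iint W=\gamma,
\end{equation}
maximizing $\Ent$ at a fixed density is the same as minimizing $I_p$ at that density, for any $p$.

\begin{lemma}\label{lem:reweight}
Let $W\in\hP$, let $U$ be a graphon that agrees with $W$ wherever $W\in\{0,1\}$, and let $f$ be a probability density on $[0,1]$. Then $U$, regarded as a graphon on $([0,1],f\,dx)$, belongs to $\hP$.
\end{lemma}

\begin{proof}
The integrand defining the induced density of a graph in $U$ vanishes wherever the corresponding integrand for $W$ does.
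\end{proof}

By Lemma~\ref{lem:reweight} and strict concavity of $h$, an optimizer of positive entropy is equal to a constant $p$ on the set $\{0<W<1\}$. Likewise, a minimizer of $I_p$ equals $p$ on that set. If all $x_v>0$, then $W(K,x,p)\in\hP$ if and only if $K$ is admissible.

\begin{lemma}\label{lem:count}
Suppose $\sigma(\gamma)>0$ and $m\sim\gamma\binom n2$. Then $\log|\cP_{n,m}|=(\sigma(\gamma)+o(1))\binom n2$. For every $\epsilon>0$, all but a $2^{-\Omega(n^2)}$ fraction of $\cP_{n,m}$ lies within cut distance $\epsilon$ of an optimizer.
\end{lemma}

\begin{proof}
Let $W$ be an optimizer, and let $r$ and $b$ be the measures of $\{W=p\}$ and $\{W=1\}$. Sample $n$ points from $[0,1]$. Almost surely, every graph on these points that agrees with $W$ on the pairs of value $0$ or $1$ lies in $\cP$. With high probability there are $(r+o(1))\binom n2$ pairs of value $p$ and $(b+o(1))\binom n2$ pairs of value $1$. As $\gamma=b+pr$ and $\sigma(\gamma)=rh(p)$, this gives the lower bound.

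Hatami, Janson and Szegedy \cite{HJS} proved that any class of graphs has at most $2^{(e+o(1))\binom n2}$ members on $[n]$, where $e$ is the maximum entropy of a limit of graphs in the class. Apply this to $\bigcup_n\cP_{n,m}$, and then to its members at distance at least $\epsilon$ from every optimizer. In the second case the maximum is less than $\sigma(\gamma)$.
\end{proof}

\section{The Graphon Variational Problem}\label{sec:var}

In this section $W$ is either an optimizer of positive entropy with values in $\{0,p,1\}$, or a minimizer of $I_p$ over $\hP$. Passing to complements, we assume $p\leq1/2$. Define
\[
M(x,y):=\frac{I_p(W(x,y))}{I_p(0)},\qquad D:=\iint M.
\]
The kernel $M$ takes the values $0$, $1$ and $1+\lambda$ where $W$ takes the values $p$, $0$ and $1$, respectively.

\subsection{Variation of the vertex weights}

\begin{lemma}\label{lem:variation}
We have $M\one=D\one$. If $W$ is an optimizer at fixed density, then $M$ has at most one negative eigenvalue, counted with multiplicity. If $W$ minimizes $I_p$, then $M$ has none.
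\end{lemma}

\begin{proof}
Let $g$ be bounded with $\int g=0$, and put $f=1+tg$ for small $|t|$.

Suppose first that $W$ is an optimizer at density $\gamma$. Let $r_t$ and $b_t$ be the measures of $\{W=p\}$ and $\{W=1\}$ under the density $f(x)f(y)$. Reweight $W$ by $f$ and replace the value $p$ by $q_t:=(\gamma-b_t)/r_t$. The resulting graphon lies in $\hP$ and has density $\gamma$. Since $b_t+pr_t=\langle f,Wf\rangle$, we have
\[
q_t-p=-\frac{2t\langle g,W\one\rangle}{r_0}+O(t^2).
\]
By \eqref{eq:legendre} and optimality,
\[
D\leq\langle f,Mf\rangle+r_t\frac{I_p(q_t)}{I_p(0)}=D+2t\langle g,M\one\rangle+t^2\langle g,Mg\rangle+O\big((q_t-p)^2\big).
\]
The error is $O(t^2)$, so $\langle g,M\one\rangle=0$ for all such $g$. Hence $M\one=D\one$. If also $\langle g,W\one\rangle=0$, then the error is $O(t^4)$, so $\langle g,Mg\rangle\geq0$.

Eigenfunctions of $M$ with negative eigenvalues are bounded, because $M$ is bounded. They are orthogonal to $\one$, because $D\geq0$. The span of two orthogonal ones would contain a nonzero $g$ orthogonal to $W\one$, and this is impossible.

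If $W$ minimizes $I_p$, the same argument applies without changing $p$. There is then no error term, so $\langle g,Mg\rangle\geq0$ for every $g$ as above.
\end{proof}

\subsection{A geometric representation}

\begin{lemma}\label{lem:gram}
There are a separable Hilbert space, a vector $e$ of norm $0$ or $1$, a bounded countable set $S$, and a partition of $[0,1]$, up to a null set, into sets $X_s$ $(s\in S)$ of positive measure, such that the form
\[
[s,t]:=\langle s,t\rangle-2\langle s,e\rangle\langle t,e\rangle
\]
has the following properties. Write $\oS$ for the weak closure of $S$.
\begin{enumerate}[(a)]
\item $M=[s,t]$ almost everywhere on $X_s\times X_t$.
\item $[s,t]\in\{0,1,1+\lambda\}$ for all $s,t\in\oS$.
\item For distinct $s,s'\in\oS$ there is $t\in S$ with $[s,t]\neq[s',t]$, and $\|s-s'\|\geq\rho$ for a constant $\rho>0$.
\end{enumerate}
If $M$ has no negative eigenvalue, then $e=0$.
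\end{lemma}

\begin{proof}
Let $\mu_i$ be the nonzero eigenvalues of $M$, with orthonormal eigenfunctions $\psi_i$. The kernel $P=\sum_i|\mu_i|\psi_i\otimes\psi_i$ differs from $M$ by a bounded kernel of rank at most one. Hence $|P|\leq B^2$ for some $B>0$. For every interval $J$,
\[
\sum_i|\mu_i|\Big(\frac1{|J|}\int_J\psi_i\Big)^2=\frac{\langle\one_J,P\one_J\rangle}{|J|^2}\leq B^2.
\]
By the Lebesgue differentiation theorem and Fatou's lemma, the vector $\Phi(x):=(|\mu_i|^{1/2}\psi_i(x))_i$ has $\ell^2$ norm at most $B$ for almost every $x$. Let $e$ be the coordinate vector of the negative eigenvalue, or $0$ if there is none. The expansion of $M$ converges in $L^2$ and absolutely almost everywhere, so $M(x,y)=[\Phi(x),\Phi(y)]$ almost everywhere.

Let $S$ be the support of the distribution of $\Phi$. By continuity, the form takes values in $\{0,1,1+\lambda\}$ on all of $S\times S$. It is weakly continuous in each variable separately, so (b) follows.

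The span of $S$ is dense. Indeed, if $\xi\perp S$ then $\sum_i\xi_i|\mu_i|^{1/2}\psi_i=0$ in $L^2$, so $\xi=0$. Also $[s,t]=\langle s,Ut\rangle$ for an orthogonal operator $U$. Thus for distinct $s,s'\in\oS$ there is $t\in S$ with $[s-s',t]\neq0$. If $a$ is the least gap between distinct values in (b), then $a\leq|[s-s',t]|\leq B\|s-s'\|$, which proves (c).

By (c) and separability, $S$ is countable and discrete. Each of its points is therefore an atom of the distribution of $\Phi$, and we take $X_s:=\Phi^{-1}(s)$.
\end{proof}

The set $\oS$ is compact and metrizable in the weak topology. By (b), if $s_i\to z$ weakly in $\oS$, then
\begin{equation}\label{eq:eventually}
\text{for each fixed }t\in\oS,\qquad[s_i,t]=[z,t]\quad\text{for all large }i.
\end{equation}

\begin{lemma}\label{lem:limits}
We have $[z,z]\neq0$ for all $z\in\oS$. If $s_i\in\oS\setminus\{z\}$ converge weakly to $z$, then $\lambda>0$, $[z,z]=1$, and $[s_i,s_i]=1+\lambda$ for all large $i$.
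\end{lemma}

\begin{proof}
Suppose $[z,z]=0$. If $z\in S$, then $W=p$ on $X_z^2$. Otherwise $z$ is the weak limit of distinct points $s_i\in S$, and by \eqref{eq:eventually} we can pass to a subsequence with $[s_i,s_j]=0$ for all $i\neq j$. In both cases every graph has positive induced density in $W$, contrary to $W\in\hP$.

For the second assertion, \eqref{eq:eventually} and $\langle s_i-z,e\rangle\to0$ give
\[
\rho^2\leq\|s_i-z\|^2=[s_i-z,s_i-z]+2\langle s_i-z,e\rangle^2=[s_i,s_i]-[z,z]+o(1).
\]
So $[s_i,s_i]>[z,z]>0$ for large $i$, and the claim follows from Lemma~\ref{lem:gram}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p=1/2$, then $\lambda=0$. By Lemma~\ref{lem:limits}, $\oS$ has no accumulation point, so it is finite. Since $\{W=1/2\}=\{M=0\}$, this proves (iii). Part (ii) follows from (i) by complementation, so suppose $p<1/2$.

Now $M$ determines $W$, so $W$ is a block graphon with blocks $X_s$. By Lemma~\ref{lem:limits}, the points $z\in\oS$ with $[z,z]=1$ cannot accumulate, so there are finitely many. They include the set $E$ of all weak accumulation points. After removing finitely many points, $S$ therefore splits into infinite families $C_z$ $(z\in E)$, where $C_z$ is a sequence converging weakly to $z$.

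Fix a small $\zeta>0$. After removing finitely many more points, we may assume that every $v\in C_z$ satisfies
\[
[v,v]=1+\lambda,\qquad[v,z']=[z,z']\ \text{ for all }z'\in E,\qquad|\langle v-z,e\rangle|\leq\zeta.
\]
Make each removed point a class of its own.

For $v\in C_z$ put $u_v:=v-z$, so that $[u_v,u_v]=\lambda$. For distinct $v,w\in C_z$ we have $[u_v,u_w]=[v,w]-1\in\{-1,0,\lambda\}$. The value $\lambda$ would give $[v-w,v-w]=0$, and hence $\|v-w\|^2\leq8\zeta^2<\rho^2$. So $[u_v,u_w]\leq0$.

Fix $t\in S$, and suppose that $[u_v,t]$ is nonzero and of the same sign for $N$ points $v\in C_z$. Let $u$ be the sum of the corresponding vectors $u_v$, and let $a=\min\{1,\lambda\}$. Then
\[
N^2a^2\leq[u,t]^2\leq B^2\|u\|^2=B^2\big([u,u]+2\langle u,e\rangle^2\big)\leq B^2(N\lambda+2N^2\zeta^2).
\]
Taking $\zeta\leq a/(2B)$ gives $N\leq2B^2\lambda/a^2$. Hence $[v,t]=[z,t]$ for all but at most $4B^2\lambda/a^2$ points $v\in C_z$. The value $[z,t]$ depends only on $z$ and the class of $t$. It equals $1$ when $t\in C_z$, which corresponds to $W=0$.
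\end{proof}

\section{The Conditioned Erd\H{o}s--R\'enyi Random Graph}\label{sec:gnp}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
We use the notation of Section~\ref{sec:var}. Here $e=0$, so the form is the inner product. Define a template $K$ on $\oS$ by translating the values $0,1,1+\lambda$ into $*,0,1$. Let $x_s$ be the measure of $X_s$ for $s\in S$, and zero otherwise. Then $W=W(K,x,p)$, and by Lemma~\ref{lem:limits} every clique has positive mass.

The restriction of $K$ to $S$ is admissible. To see that $K$ is admissible, take a $K$-graph and treat its vertices one at a time. A vertex mapped to a point $z\notin S$ can be remapped to a point $s\in S$ with $[s,t]=[z,t]$ for every $t$ in the current image, by \eqref{eq:eventually}. The map remains valid, and eventually its image lies in $S$.

For distinct $s,t\in\oS$ we have $0<\|s-t\|^2=[s,s]+[t,t]-2[s,t]$. So $K(s,t)\neq1$, and any two independent vertices form a free pair. By Lemma~\ref{lem:variation} and weak continuity,
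\begin{equation}\label{eq:rows}
\sum_vx_v[s,v]=D\qquad\text{for all }s\in\oS.
\end{equation}

For an independent vertex $z$, define the cloud $C:=\{v\in\oS:[v,z]=1\}$. It contains $z$ and no other independent vertex, and $x(C)=D$ by \eqref{eq:rows}. Write $Q(x):=\sum_{v,w}x_vx_w[v,w]$, and let $x'$ be the restriction of $x$ to the complement of $C$. By \eqref{eq:rows},
\[
Q(x)=D^2+Q(x')+\sum_{v\notin C,\ w\in C}x_vx_w[v,w].
\]
Moving all the mass of $C$ to $z$ gives a graphon in $\hP$ for which $Q$ equals $D^2+Q(x')$. By minimality, the last sum vanishes. So every pair of points of positive mass between $C$ and its complement is free.

The same holds for points of mass zero. For $z$ it holds by the definition of $C$. Any other point of mass zero is independent, hence orthogonal to $z$. It is therefore a weak limit of points of $S\setminus C$, and so it is orthogonal to all of $C$. In particular, distinct clouds are disjoint.

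For a clique $v\in C$, equation \eqref{eq:rows} now reads
\[
D=x(C)+\lambda x_v-\sum_{w\in C:\,K(v,w)=*}x_w,
\]
which gives (iii). The vertices outside all clouds are cliques. There are finitely many of them: an infinite sequence has a subsequence converging weakly to an independent vertex, and by \eqref{eq:eventually} that subsequence eventually lies in its cloud.

Suppose a cloud contains cliques. Let $y$ be their vector of masses and $R$ their graph of free pairs, so that $A_Ry=\lambda y$. Replace $y$ by $ay$, where $0\leq a\leq1$, and give the remaining mass to the independent vertex. The pairs within the cloud then contribute
\begin{equation}\label{eq:scale}
D^2+a^2\big(\lambda\|y\|^2-\langle y,A_Ry\rangle\big)=D^2\quad\text{to }Q,\qquad a^2(1+p\lambda)\|y\|^2\quad\text{to the edge density}.
\end{equation}
Hence there are minimizers of different densities. With $\theta=\log\frac p{1-p}$, equation \eqref{eq:legendre} gives
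\[
\min_{\hP}I_p=-\log(1-p)-\max_{U\in\hP}\Big(\Ent(U)+\theta\iint U\Big).
\]
The maximum is a convex function of $\theta$, and the density of any minimizer is a subgradient. So it is not differentiable at this point, which can happen for only countably many $\theta$. For all other $p<1/2$, no cloud contains a clique and $K$ is finite. The case $p>1/2$ is symmetric.
\end{proof}

\section{A Phase with Infinitely Many Blocks}\label{sec:inf}

In this section we prove Theorem~\ref{thm:infinite}. Let $\varphi=(1+\sqrt5)/2$, and let $p\approx0.306$ be the parameter with $\lambda(p)=\sqrt5$.

\subsection{Thin graphs}
Call a finite or countable graph \emph{thin} if it has maximum degree at most three and at most one vertex of degree three. Let $L$ be the thin graph consisting of a triangle and an infinite path that share one vertex $o$. Define $y$ to be $\varphi^{-i}$ at distance $i\geq0$ from $o$ along the path, and $\varphi/2$ at the other two vertices. Then $A_Ly=\sqrt5\,y$ and $\sum_vy_v=\varphi^3$.

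\begin{lemma}\label{lem:thin}
Let $R$ be a nonempty thin graph, and let $x$ be a positive summable vector with $A_Rx=\mu x$, where $\mu\geq\sqrt5$. Then $R\cong L$ and $x$ is a multiple of $y$. In particular, every finite thin graph has spectral radius less than $\sqrt5$.
\end{lemma}

\begin{proof}
On each component, $x$ attains its maximum at a vertex of degree at least $\mu>2$. So $R$ is connected and has a vertex $o$ of degree three. Normalize so that $x_o=1$. The graph $R$ consists either of three paths starting at $o$, or of a cycle and a path meeting at $o$.

Let $y'$ equal $\varphi^{-i}$ at distance $i\geq0$ from $o$ along each path, and $\varphi/2$ at the other vertices of the cycle, if there is one. Then $A_Ry'\leq\sqrt5\,y'$ away from $o$. If $x-y'$ had a positive entry, it would attain a positive maximum at some $v\neq o$. There we would have $\sqrt5(x-y')_v\leq(A_R(x-y'))_v\leq2(x-y')_v$, which is absurd. So $x\leq y'$, and
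\[
\mu=(A_Rx)_o\leq\max\{3/\varphi,\ \varphi+1/\varphi\}=\sqrt5.
\]
Equality forces $R$ to have a cycle, and $x=y'$ on the neighbors of $o$. The eigenvalue equation now determines $x$. Along the path it gives the nonzero values $\varphi^{-i}$, so the path is infinite. Along the cycle it gives $1,\varphi/2,\varphi/2,1$, so the cycle is a triangle.
\end{proof}

For a graph $Y$, let $K_Y$ be the template on $V(Y)$ in which every vertex is a clique, the edges are free, and the nonedges have value $0$. Let $\Lambda$ be $K_L$ together with one independent vertex that has value $0$ to everything. Call a finite graph \emph{wild} if it is not a $\Lambda$-graph. A graph with a wild induced subgraph is wild.

Let $\cY$ be the finite set of graphs on at most eight vertices that are not thin. Every graph that is not thin has an induced subgraph in $\cY$.

\begin{lemma}\label{lem:wild}
The graphs $K_{1,5}$ and $K_{2,4}$ are wild. For every $Y\in\cY$ there is a $K_Y$-graph $F_Y$ that remains wild after the deletion of any three independent sets.
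\end{lemma}

\begin{proof}
In a $\Lambda$-graph, a non-isolated vertex maps to some $v\in V(L)$, and pairwise nonadjacent neighbors of it map to distinct vertices in the closed neighborhood of $v$. This excludes $K_{1,5}$. It also excludes $K_{2,4}$, which would require two vertices of degree three in $L$.

To build $F_Y$, replace each vertex of $Y$ by a clique of large size $n_0$. For each edge of $Y$, insert a bipartite graph in which any two sets of size at least $n_0/4$ on opposite sides span both an edge and a nonedge. A random bipartite graph has this property.

After three independent sets are deleted, each clique retains at least $n_0-3$ vertices. Suppose the remaining graph is a $\Lambda$-graph. Since $L$ has clique number three, at least $n_0/4$ vertices of the clique for $v\in V(Y)$ map to one vertex $f(v)\in V(L)$. Any two of these large sets span a nonedge, so $f$ is injective. They span an edge when the corresponding vertices are adjacent in $Y$, so $f$ preserves edges. Thus $Y$ is a subgraph of $L$, and hence thin, a contradiction.
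\end{proof}

\subsection{The construction}
For a graph $F$ and an integer $c\geq1$, put $u:=\max\{12,|V(F)|\}$ and $t:=u+c$. The vertices of the graph $Q(F,c)$ are the vertices of $F$ and the cells of an array with $t$ rows and $u$ columns. Add the vertices of $F$ to distinct rows, avoiding the last row; they belong to no column. Two vertices are \emph{nonadjacent} exactly when they share a row, share a column, or are nonadjacent vertices of $F$. Every independent set is then contained in a row, in a column, or in $V(F)$.

We use the following gadgets, and write $t(Q)$ for the number of rows of $Q$.
\begin{itemize}
\item $Q_Y:=Q(F_Y,4)$ for $Y\in\cY$.
\item $Q_1:=Q(K_{2,4},1)$.
\item $Q_0$ is $Q(K_{2,4},2)$ with all cells of the last row deleted except one, called $w$.
\end{itemize}
Each gadget $Q$ is covered by $t(Q)$ independent sets, namely its rows. The graph $Q-V(F)$ is covered by $t(Q)-c$ columns, and $Q_0-w$ is covered by $t(Q_0)-1$ rows.

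\begin{lemma}\label{lem:gadget}
Let $Q$ be a gadget, and suppose that $Q-S$ is covered by $t(Q)-\delta$ independent sets. If $\delta\geq2$, then $Q[S]$ is wild. If $\delta=1$, then $S\neq\emptyset$; if moreover $Q\neq Q_0$, then $Q[S]$ is wild or has an independent set of size five.
\end{lemma}

\begin{proof}
We may assume that $\delta\in\{1,2\}$ and that the cover consists of $a$ rows, $b$ columns and $d$ independent subsets of $F$, where $a+b+d\leq u+c-\delta$. Every uncovered vertex lies in $S$. The uncovered part $F'$ of $F$ is obtained by deleting at most $a+d$ independent sets.

Suppose $b=u$, so that $a+d\leq c-\delta$. Then $F'$ is wild by Lemma~\ref{lem:wild}, except possibly when $Q=Q_0$ and $\delta=1$. In that case $F'$ is nonempty.

Now suppose $b<u$. At least $b+\delta$ rows and exactly $u-b$ columns are unused. Let $\delta=1$. If $Q\neq Q_0$, these two numbers have sum at least $13$, so some row or column has at least seven uncovered cells. If $Q=Q_0$, then either $b=0$ and some row is entirely uncovered, or some unused row is not the last. In both cases $S\neq\emptyset$.

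Let $\delta=2$. It suffices to find six uncovered cells in a row or column, together with an uncovered vertex outside that row or column. Such a vertex is adjacent to at least five of the cells, so $Q[S]$ contains an induced $K_{1,5}$. There are three cases.
\begin{itemize}
\item If $b=0$, then two rows are entirely uncovered, and one of them has $u$ cells.
\item If $1\leq b\leq u-2$, then, ignoring the last row, there is an uncovered subarray with at least $b+1\geq2$ rows and $u-b\geq2$ columns. One of its sides has length at least seven.
\item If $b=u-1$, then one column has at least $u$ uncovered cells. Also $a+d\leq c-1$, so $F'$ is nonempty.\qedhere
\end{itemize}
\end{proof}

Let $N$ be the largest number of vertices in a gadget. Define $H$ to be the join of $Q_0$, all the $Q_Y$ with $Y\in\cY$, and $N$ copies of $Q_1$. Define $T$ by letting $T+1$ be the sum of $t(Q)$ over all factors. Let $K^\star$ be the template obtained from $\Lambda$ by adding $T-1$ independent vertices, each forming a free pair with every other vertex.

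\begin{lemma}\label{lem:H}
The graph $H$ has the following properties.
\begin{enumerate}[(a)]
\item $H$ is not a $K^\star$-graph.
\item $H$ is $(0,T+1)$-, $(1,T)$- and $(N,0)$-colorable. It is also $(4,T+1-i)$-colorable for $0\leq i\leq N$.
\item For every $Y\in\cY$, $H$ can be partitioned into a $K_Y$-graph and $T-3$ independent sets.
\item $H$ is critical and has no isolated vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $H-S$ is partitioned into $T-1$ independent sets. Each of them lies in one factor. If the factor $Q$ receives $t(Q)-\delta_Q$ of them, then $\sum_Q\delta_Q\geq2$. If some $\delta_Q\geq2$, then $H[S]$ is wild by Lemma~\ref{lem:gadget}. Otherwise two factors have $\delta_Q=1$, and one of them is not $Q_0$. By the same lemma, $H[S]$ is wild or contains five independent vertices of one factor and a vertex of another. These induce $K_{1,5}$. So $H[S]$ is wild in all cases.

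(b) The first two colorings use the rows, with $\{w\}$ as the clique in the second. Cliques from different factors can be merged, which gives the third. For the last, four cliques cover the graphs $K_{2,4}$ in $i$ copies of $Q_1$. Use columns in those factors and rows in the others.

(c) Remove $F_Y$, and use columns in $Q_Y$ and rows elsewhere.

(d) As a join, $H$ has no isolated vertices. Every $(3,T-1)$-colorable graph is a $K^\star$-graph, because $L$ contains a triangle. So $H$ is not $(3,T-1)$-colorable. By (b), it is $(s,t)$-colorable whenever $s+t=T+1$ and $s\notin\{2,3\}$, and therefore whenever $s+t=T+3$. Thus $\tau(H)=T+3$, and we need only examine $\cR(2,T-1)$ and $\cR(3,T-2)$.

The copy of $K_{2,4}$ in $Q_0$ splits into two cliques and two nonadjacent vertices, and the rest of $H$ is covered by $T-1$ independent sets. So every graph in $\cR(2,T-1)$ is complete. Next take the copies of $K_{2,4}$ in $Q_0$ and in one factor $Q_1$. Three cliques cover all but one vertex of each, and the two remaining vertices are adjacent. The rest of $H$ is covered by $T-2$ independent sets. So every graph in $\cR(3,T-2)$ is edgeless.
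\end{proof}

\subsection{The optimizers}
Let $\cP$ be the class of induced-$H$-free graphs. For $0\leq a\leq1/(T\varphi^3)$, let $W_a$ be the block graphon with template $K^\star$, parameter $p$, and the following masses. Each of the $T-1$ added independent vertices has mass $1/T$. Each $v\in V(L)$ has mass $ay_v$. The independent vertex of $\Lambda$ has mass $1/T-a\varphi^3$.

By Lemma~\ref{lem:H}(a), $W_a\in\hP$. The calculation in \eqref{eq:scale} gives $I_p(W_a)/I_p(0)=1/T$, and shows that $W_a$ has density
\[
\gamma(a)=p\Big(1-\frac1T\Big)+a^2(1+\sqrt5\,p)\|y\|^2.
\]

\begin{proposition}\label{prop:Wa}
The minimizers of $I_p$ over $\hP$ are exactly the graphons $W_a$, up to equivalence.
\end{proposition}

\begin{proof}
Let $W(K,x,p)$ be a minimizer, as in Theorem~\ref{thm:gnp}, and let $D=I_p(W)/I_p(0)$. Then $D\leq1/T$. Let $R$ be the graph of free pairs on the cliques of $K$. Let $j$ be the number of clouds, and let $i$ be the number of clouds that contain no clique.

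We first show that $R$ is thin. Let $\Omega$ be a maximal complete subgraph of $R$; it is finite because $K$ is admissible. By maximality, $\Omega$ meets every cloud that contains a clique, and every clique outside $\Omega$ forms a non-free pair with a member of $\Omega$. So each vertex of $K$ either is one of the $i$ single-vertex clouds, or is equal to or forms a non-free pair with a member of $\Omega$. By \eqref{eq:rows}, each member of $\Omega$ accounts in this way for mass at most $D$. Hence $1\leq(i+|\Omega|)D$, and so
\[
i+|\Omega|\geq T.
\]
Suppose $R$ is not thin, so that it has an induced subgraph in $\cY$. Since $H$ is not a $K$-graph, Lemma~\ref{lem:H}(c) gives $i\leq T-4$. Thus $|\Omega|\geq4$. As $H$ is $(4,T+1-N)$-colorable, we get $i\leq T-N$, and thus $|\Omega|\geq N$. But $H$ is $(N,0)$-colorable, a contradiction.

Next suppose that the core $C_0$ is nonempty, and let $x'$ be the restriction of $x$ to it. By \eqref{eq:rows} and Lemma~\ref{lem:thin},
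\[
D\,x(C_0)=x(C_0)^2+\sqrt5\,\|x'\|^2-\langle x',A_Rx'\rangle>x(C_0)^2.
\]
So $1=jD+x(C_0)<(j+1)D$, which gives $j\geq T$. The independent vertices of the clouds and one clique of the core are pairwise free. Since $H$ is $(1,T)$-colorable, it is a $K$-graph, a contradiction.

Hence the core is empty and $j=1/D\geq T$. Since $H$ is $(0,T+1)$-colorable, $j=T$. If a cloud contains cliques, then by Theorem~\ref{thm:gnp}(iii) and Lemma~\ref{lem:thin} they induce $L$ and have masses $ay$ for some $a>0$. At most one cloud does so, because $R$ is thin. So the minimizer is some $W_a$. All the $W_a$ have the same value of $I_p$, so all are minimizers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By \eqref{eq:legendre} and Proposition~\ref{prop:Wa}, the optimizers at density $\gamma(a)$ are exactly the minimizers of $I_p$ that have this density. Since $\gamma(a)$ is continuous and strictly increasing, $W_a$ is the only one. For $a>0$ it has infinitely many blocks.
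\end{proof}

\section{Exact Structure}\label{sec:exact}

Let $W=W(K,x,p)$ be as in Theorem~\ref{thm:exact}. Write $W_{ij}$ for its values and $I:=I_p(W)$. By Lemma~\ref{lem:variation}, every row of $K$ has cost $I$. Implicit constants depend only on $\cP$ and $W$.

\subsection{Partitions}
Given a partition $\Pi=(V_1,\dots,V_k)$ of the vertices, a pair of vertices is \emph{free} or \emph{fixed} according to $K$. A \emph{defect} of a graph $G$ is a fixed pair on which $G$ disagrees with $K$. We call $\Pi$
\begin{itemize}
\item \emph{$\xi$-balanced} if $\big||V_i|-x_in\big|\leq\xi n$ for all $i$;
\item \emph{$\xi$-regular} for $G$ if, in addition, $\big|e(X,Y)-W_{ij}|X||Y|\big|\leq\xi n^2$ for all $X\subseteq V_i$ and $Y\subseteq V_j$, where $e(X,Y)$ counts ordered adjacent pairs;
\item \emph{$\xi$-typical} for $G$ if, in addition, each vertex of $V_i$ has $(W_{ij}x_j\pm\xi)n$ neighbors in $V_j$, for all $i,j$.
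\end{itemize}

\begin{lemma}\label{lem:mult}
If $\xi$ is small enough, then a graph has at most $k!$ partitions that are $\xi$-typical.
\end{lemma}

\begin{proof}
Let $(V_i)$ and $(V'_a)$ be two such partitions. Call $(i,a)$ heavy if $|V_i\cap V_a'|\geq\xi^{1/4}n$. If $(i,a)$ and $(j,b)$ are heavy, then regularity gives $W_{ij}=W_{ab}$. Every index belongs to a heavy pair and the rows of $K$ are distinct, so the heavy pairs form a permutation preserving $K$. After relabeling, $|V_i\triangle V_i'|=O(\xi^{1/4}n)$ for all $i$. The degrees of a vertex in $V_i\cap V'_a$ then show that rows $i$ and $a$ agree, so $i=a$.
\end{proof}

Fix a small $\eta>0$, and let $m=(\gamma+O(\eta))\binom n2$. Let $N(\Pi)$ be the number of graphs with $m$ edges and no defects with respect to $\Pi$. Let $Z$ be the sum of $N(\Pi)$ over all $4\eta$-balanced partitions of $[n]$.

In a uniformly random graph counted by one of these $N(\Pi)$, the edges among the free pairs form a uniformly random set of density $p+O(\eta)$. By Hoeffding's inequality for sampling without replacement and a union bound, $\Pi$ is $O(\eta)$-typical with probability $1-o(1)$. Lemma~\ref{lem:mult} therefore gives
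\begin{equation}\label{eq:Z}
Z\leq2\,k!\,|\cP_{n,m}|.
\end{equation}

We also need a comparison of binomial probabilities. If $R,R'$ are large and $\ell/R$ and $\ell'/R'$ are both $p+O(\eta)$, then
\begin{equation}\label{eq:bin}
\bbP\{\Bin(R',p)=\ell'\}=2^{O(\eta)(|R-R'|+|\ell-\ell'|)}\,\bbP\{\Bin(R,p)=\ell\}.
\end{equation}
Indeed, in this range, changing either parameter by one multiplies the probability by $1+O(\eta)$.

\subsection{The counting argument}

\begin{proposition}\label{prop:local}
Under the hypotheses of Theorem~\ref{thm:exact}(i), there are $\epsilon,c>0$ such that the following holds for all large $n$ and all $m$. At most $2^{-cn}|\cP_{n,m}|$ graphs in $\cP_{n,m}$ are within cut distance $\epsilon$ of $W$ and are not $K$-graphs.
\end{proposition}

\begin{proof}
Put $\kappa:=\min\{p,1-p\}^2$. Choose $c>0$ such that every allowed profile that is not a row costs at least $I+4c$, and such that $x_j\log\frac1{1-\kappa}\geq8c$ for all $j$. Fix one graph outside $\cP$ as a witness for each profile that is not allowed, and one for each instance of edge-criticality. Then choose $\delta,\eta,\xi,\epsilon$ in this order, each sufficiently small in terms of the preceding choices.

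Let $G\in\cP_{n,m}$ satisfy $\delta_\square(G,W)<\epsilon$; in particular $m=(\gamma+O(\eta))\binom n2$. For large $n$, $G$ has a $\xi$-regular partition $(U_1,\dots,U_k)$. This follows from \cite[Theorem~2.3]{BCLSV}, by which two weighted graphs on $[n]$ that are close in $\delta_\square$ are close in cut norm after a relabeling. The counting lemma then gives the following embedding property.

\smallskip
\noindent(E) \emph{Let $F$ be a $K$-graph, with map $\phi$, that is no larger than the fixed witnesses. If $X_z\subseteq U_{\phi(z)}$ and $|X_z|\geq\delta n$ for each $z\in V(F)$, then $G$ has an induced copy of $F$ with each $z$ in $X_z$.}
\smallskip

\noindent\textbf{Step 1: atypical vertices.}
Define the profile $\pi$ of a vertex $v$ by setting $\pi_j=0$ if $v$ has fewer than $\delta n$ neighbors in $U_j$, $\pi_j=1$ if it has fewer than $\delta n$ non-neighbors there, and $\pi_j=*$ otherwise. This profile is allowed. If it were not, applying (E) to the neighborhoods and non-neighborhoods of $v$ would embed its witness in $G$.

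By regularity, all but $O(\xi n/\delta)\leq\sqrt\xi\,n$ vertices have the row of their own part as their profile. Let $B_0$ be the set of vertices whose profile is not a row, and let $V_i$ be the set of vertices whose profile is row $i$. Then $|B_0|\leq\sqrt\xi\,n$, and $G-B_0$ has at most $2\sqrt\xi\,n^2$ defects with respect to $(V_i)$.

\smallskip
\noindent\textbf{Step 2: defects.}
Let $uv$ be a defect with $u\in V_i$ and $v\in V_j$. A third vertex has one of four adjacency patterns to $(u,v)$. Call a pattern \emph{compatible with part $\ell$} if it agrees with those of $K(i,\ell)$ and $K(j,\ell)$ that are not $*$. For some $\ell$, some compatible pattern is taken by fewer than $\delta n$ vertices of $U_\ell$. Otherwise (E) would embed the witness to edge-criticality, with $uv$ as the switched pair. Choose one such pattern and call it \emph{deficient}.

Take a matching of defects in $G-B_0$, as large as possible subject to having at most $\lceil\eta n\rceil$ pairs. Let $B$ consist of $B_0$ and the matched vertices. Then $|B|\leq3\eta n$, and either $G-B$ has no defects or $|B|\geq\eta n$. If $G$ is not a $K$-graph, then $B\neq\emptyset$.

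Let $\Pi$ be the partition obtained from $(V_i\setminus B)$ by adding all of $B$ to the first part. It is $4\eta$-balanced. The \emph{data} of $G$ consist of $\Pi$, the set $B$, the profiles of its vertices, the matching, and a part and a deficient pattern for each matched pair.

\smallskip
\noindent\textbf{Step 3: counting graphs with given data.}
All graphs with $m$ edges are equally likely in $G(n,p)$, so we may compare probabilities in that model. Note that $V_j\setminus B$ and $U_j$ differ in at most $\delta n$ vertices.

A vertex of $B_0$ agrees with its profile $\pi$ on all but $O(\delta n)$ vertices outside $B$. In $G(n,p)$ this has probability at most $2^{-(\cost(\pi)-c)n}\leq2^{-(I+3c)n}$, since $\delta$ is small.

Now consider a matched pair whose profiles are rows $i$ and $j$. All but $O(\delta n)$ vertices outside $B$ take a compatible pattern to this pair, and in the specified part they take one other than the deficient pattern. In $G(n,p)$, a vertex of part $\ell$ takes a compatible pattern with probability $2^{-I_p(W_{i\ell})-I_p(W_{j\ell})}$. Each pattern has probability at least $\kappa$, so excluding one multiplies this by at most $1-\kappa$. The event for the pair therefore has probability at most $2^{-2(I+3c)n}$.

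These events involve disjoint sets of pairs between $B$ and its complement. Together they have probability at most $2^{-(I+3c)|B|n}$.

Let $\omega$ be the probability that no fixed pair outside $B$ is a defect. If $|B|<\eta n$, this event is required. If $|B|\geq\eta n$, up to $2\sqrt\xi\,n^2$ defects are permitted. That has probability at most $2^{c|B|n/2}\omega$, since $\xi$ is small in terms of $\eta$.

Finally, expose all pairs meeting $B$ and all fixed pairs outside $B$. Having exactly $m$ edges is then an event $\{\Bin(R',p)=\ell'\}$. Let $R$ be the number of free pairs of $\Pi$, and let $\ell$ be the number of them that are edges in a graph counted by $N(\Pi)$. Then $|R-R'|$ and $|\ell-\ell'|$ are $O(|B|n)$. By \eqref{eq:bin}, the probability that $G(n,p)$ is one of our graphs with the given data is at most
\[
2^{-(I+5c/2-O(\eta))|B|n}\,\omega\,\bbP\{\Bin(R,p)=\ell\}.
\]
On the other hand, the first row of $K$ has cost $I$. So the probability that $G(n,p)$ is counted by $N(\Pi)$ is
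\[
2^{-(I+O(\eta))|B|n}\,\omega\,\bbP\{\Bin(R,p)=\ell\}.
\]
Hence at most $2^{-2c|B|n}N(\Pi)$ of our graphs have the given data.

Given $\Pi$ and $|B|=b$, there are at most $(Cn)^b$ choices of data for a constant $C$: list the vertices of $B$ with matched pairs consecutive, and attach to each a label from a fixed finite set. The number of graphs in question is thus at most $Z\sum_{b\geq1}(Cn)^b2^{-2cbn}$, and \eqref{eq:Z} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(i) Varying $p$ in $W(K,x,p)$ shows that $\liminf_{\gamma'\to\gamma}\sigma(\gamma')\geq\sigma(\gamma)$. By compactness, upper semicontinuity of $\Ent$, and uniqueness, all optimizers at densities $\gamma'$ near $\gamma$ lie within $\epsilon/2$ of $W$. Now apply Lemma~\ref{lem:count} and Proposition~\ref{prop:local}.

(ii) Fix a small $\eta>0$. If $W(K,x',q)$ has density $\gamma$ and entropy $\sigma(\gamma)$, then it is equivalent to $W$. Since $W$ has $k$ blocks, $x'$ is then the image of $x$ under an automorphism of $K$. By compactness and Stirling's formula, the partitions that no automorphism of $K$ makes $4\eta$-balanced account for at most $2^{(\sigma(\gamma)-\Omega(1))\binom n2}$ graphs. So the number of $K$-graphs in $\cP_{n,m}$ is at most $Z+2^{-\Omega(n^2)}|\cP_{n,m}|$. It remains to show that $|\cP_{n,m}|=\Omega(n^2)Z$.

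Suppose edge-criticality fails for $i,j$. For each $4\eta$-balanced $\Pi$, there are $\Omega(n^2)N(\Pi)$ graphs with $m$ edges whose only defect has its ends in $V_i$ and $V_j$. All of them lie in $\cP$, and $\Pi$ is $O(\eta)$-typical for most of them. Lemma~\ref{lem:mult} gives the required bound.

Suppose instead that an allowed profile $\pi$ has $\cost(\pi)<I$. For each $4\eta$-balanced $\Pi$, let $v$ be the least vertex of $V_1$. Consider the graphs with $m$ edges in which $v$ follows $\pi$ and there are no defects away from $v$. They lie in $\cP$. By the comparison in Step 3, their number is at least $2^{(I-\cost(\pi)-O(\eta))n}N(\Pi)$. For most of them, $\Pi$ induces an $O(\eta)$-typical partition of $G-v$, and a graph arises in this way from at most $k!\,n$ partitions. Hence $|\cP_{n,m}|\geq2^{\Omega(n)}Z$.
\end{proof}

\subsection{Critical graphs and stars}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
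Let $\cP$ be the class of induced-$H$-free graphs. By \cite{HJS}, the maximum of $\Ent$ on $\hP$ is $1-1/r$. Moreover, every graphon attaining it is equivalent to one that equals $1/2$ between $r$ parts of equal measure and is $\{0,1\}$-valued within the parts.

Let $W$ be such a graphon, and fix one of its parts $X$. By Ramsey's theorem, in each other part either all complete graphs or all edgeless graphs have positive induced density. Label these parts accordingly, obtaining $s'$ cliques and $t'$ independent sets with $s'+t'=r-1$. Every graph of positive induced density in $X$ lies in $\cR(s',t')$, since otherwise $H$ would have positive induced density in $W$. By criticality, $W$ is constant on $X^2$.

So the graphons of maximum entropy are exactly the balanced block graphons with $p=1/2$ given by the witnessing pairs. The one for $(s,t)$ has density $\gamma_{s,t}$, and this density determines $s$. It is therefore the unique optimizer at density $\gamma_{s,t}$.

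We check the hypotheses of Theorem~\ref{thm:exact}(i). By criticality, replacing one part of the template by a large graph that is neither complete nor edgeless makes room for an induced copy of $H$. This gives edge-criticality. The cost of a profile is $1/r$ times its number of entries other than $*$, and $I=1/r$. So a profile of cost at most $I$ that is not a row has, for some $j$, $\pi_j\neq K(j,j)$ and all other entries equal to $*$. The new vertex can then be attached so that, together with part $j$, it forms a graph that is neither complete nor edgeless. Hence the profile is not allowed.
\end{proof}

\begin{example}\label{ex:stars}
Let $H=K_{1,k}$ with $k\geq3$, and let $p_k=(1-p_k)^{k-1}$. Van der Poel \cite{vdP} showed that above the critical density the unique optimizer consists of $k-1$ equal cliques, joined with a density $p>p_k$. A nonedge inside a clique permits an induced $K_{1,k}$, so the template is edge-critical. A new vertex with a neighbor in one part and a non-neighbor in every part also permits an induced $K_{1,k}$. So an allowed profile either has an entry $1$ or is identically $0$. In the first case it costs more than $I=\frac1{k-1}\log\frac1p$ unless it is a row. In the second it costs $\log\frac1{1-p}$, which exceeds $I$ exactly when $p>p_k$. Theorem~\ref{thm:exact} thus recovers the result of \cite{vdP} that almost all such graphs are unions of $k-1$ cliques. The critical density is exactly where the costs tie.
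\end{example}

\begin{thebibliography}{99}

\bibitem{Al} V.~E. Alekseev. On the entropy values of hereditary classes of graphs. \emph{Discrete Math. Appl.} 3 (1993), 191--199.

\bibitem{ABBM} N. Alon, J. Balogh, B. Bollob\'as, and R. Morris. The structure of almost all graphs in a hereditary property. \emph{J. Combin. Theory Ser. B} 101 (2011), 85--110.

\bibitem{BB} J. Balogh and J. Butterfield. Excluding induced subgraphs: critical graphs. \emph{Random Structures Algorithms} 38 (2011), 100--120.

\bibitem{BMSW} J. Balogh, R. Morris, W. Samotij, and L. Warnke. The typical structure of sparse $K_{r+1}$-free graphs. \emph{Trans. Amer. Math. Soc.} 368 (2016), 6439--6485.

\bibitem{BT97} B. Bollob\'as and A. Thomason. Hereditary and monotone properties of graphs. In \emph{The Mathematics of Paul Erd\H{o}s II}, Springer, 1997, 70--78.

\bibitem{BT00} B. Bollob\'as and A. Thomason. The structure of hereditary properties and colourings of random graphs. \emph{Combinatorica} 20 (2000), 173--202.

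\bibitem{BCLSV} C. Borgs, J.~T. Chayes, L. Lov\'asz, V.~T. S\'os, and K. Vesztergombi. Convergent sequences of dense graphs I. \emph{Adv. Math.} 219 (2008), 1801--1851.

\bibitem{BTW} J. B\"ottcher, A. Taraz, and A. W\"urfl. Perfect graphs of fixed density: counting and homogeneous sets. \emph{Combin. Probab. Comput.} 21 (2012), 661--682.

\bibitem{CV} S. Chatterjee and S.~R.~S. Varadhan. The large deviation principle for the Erd\H{o}s--R\'enyi random graph. \emph{European J. Combin.} 32 (2011), 1000--1017.

\bibitem{CMM} C. Cox, R.~R. Martin, and D. McGinnis. Accumulation points of the edit distance function. arXiv:2107.06706.

\bibitem{EKR} P. Erd\H{o}s, D.~J. Kleitman, and B.~L. Rothschild. Asymptotic enumeration of $K_n$-free graphs. In \emph{Colloquio Internazionale sulle Teorie Combinatorie}, Tomo II, 1976, 19--27.

\bibitem{HJS} H. Hatami, S. Janson, and B. Szegedy. Graph properties, graph limits, and entropy. \emph{J. Graph Theory} 87 (2018), 208--229.

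\bibitem{KRRS} R. Kenyon, C. Radin, K. Ren, and L. Sadun. Multipodal structure and phase transitions in large constrained graphs. \emph{J. Stat. Phys.} 168 (2017), 233--258.

\bibitem{Lov} L. Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{MT10} E. Marchant and A. Thomason. Extremal graphs and multigraphs with two weighted colours. In \emph{Fete of Combinatorics and Computer Science}, Springer, 2010, 239--286.

\bibitem{MT11} E. Marchant and A. Thomason. The structure of hereditary properties and 2-coloured multigraphs. \emph{Combinatorica} 31 (2011), 85--93.

\bibitem{Mar} R.~R. Martin. The edit distance function and symmetrization. \emph{Electron. J. Combin.} 20(3) (2013), P26.

\bibitem{NY} S. Norin and Y. Yuditsky. Typical structure of hereditary graph families. II. Exotic examples. \emph{Random Structures Algorithms} (2025).

\bibitem{PvdP} W. Perkins and S. van der Poel. The typical structure of dense claw-free graphs. arXiv:2501.17816.

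\bibitem{vdP} S. van der Poel. Excluding an induced star in dense random graphs. arXiv:2606.22661.

\bibitem{PSc} H.~J. Pr\"omel and A. Steger. The asymptotic number of graphs not containing a fixed color-critical subgraph. \emph{Combinatorica} 12 (1992), 463--473.

\bibitem{PS3} H.~J. Pr\"omel and A. Steger. Excluding induced subgraphs III: a general asymptotic. \emph{Random Structures Algorithms} 3 (1992), 19--31.

\end{thebibliography}

\end{document}
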